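\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\begin{document}

\title{Collisional lifetime of Goldstinos in supersymmetric and inverse-supersymmetric Bose-Fermi mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random phase approximation (RPA), the Goldstinos of a Bose-Fermi mixture with internal states are undamped outside the particle-hole continuum. We go beyond this approximation and obtain their lifetime to leading order in the gas parameter, for any number of internal states and any degeneracy above Bose condensation. The collision term is a sum of squares with an explicit spectral gap, so a Goldstino is undamped only at zero momentum and exact supersymmetry. Near that point the linewidth is a positive definite quadratic form in the momentum and the symmetry-breaking parameters, for either sign of the mass-difference ratio $\chi$. The width caused by the mass difference is independent of the overall interaction strength. We evaluate it in closed form in the classical and zero-temperature limits. In the latter it equals $(4\pi/385)\chi^2\epsilon_F$ for inverse supersymmetry, and is seven times larger for a spin-balanced supersymmetric mixture with equal couplings. We also correct the existence criterion for the RPA pole.
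\end{abstract}

\maketitle

\textit{Introduction\textemdash}A mixture of bosonic and fermionic atoms with matched masses and interactions is invariant under the conversion of one species into the other. This supersymmetry is broken at finite density, and the accompanying Nambu-Goldstone excitation is a fermion, the Goldstino~\cite{Lebedev,Yu}. Its dispersion has been obtained from sum rules, effective actions and the random phase approximation (RPA)~\cite{Blaizot,Bradlyn,Tajima}.

Gazzillo and S\'a de Melo~\cite{GS} recently included internal states and found one Goldstino for each pair of a boson state and a fermion state, a setting they call generalized supersymmetry (gSUSY). They singled out two cases: SUSY, with one boson state and two fermion states, and inverse supersymmetry (iSUSY), with two boson states and one fermion state. Their Goldstinos are RPA poles, which have infinite lifetime outside the particle-hole continuum.

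Proposed probes~\cite{GS,Zhang,Hiyane} rely on a narrow line, but to our knowledge its collisional width has not been calculated for these mixtures. The RPA contains only Landau damping, which is zero or exponentially small near supersymmetry~\cite{Tajima}. For a spinless lattice model, Lai and Yang~\cite{Lai} found a width quadratic in the symmetry breaking, but in the interacting mixture its coefficient contains an undetermined correlation time. For the related mode of the quark-gluon plasma, the collision term takes a relaxation-time form~\cite{Satow}. Here that form would violate conservation of the supercharge.

In this paper, we derive the collision term for every Goldstino flavor and obtain the linewidth without adjustable parameters. We first find exactly when the RPA pole exists. We then show that collisions damp it unless supersymmetry is exact and its momentum is zero, and we give its width. Our guide is the kinetic theory of transverse spin in dilute gases~\cite{LL,Jeon,Nikuni}. In particular, the narrowing mechanism below is the Bose-Fermi counterpart of spin self-rephasing~\cite{Deutsch}.

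\textit{Hamiltonian\textemdash}We use the model of Ref.~\cite{GS} with any finite number of populated internal states. With $\hbar=k_B=1$,
\begin{align}
H={}&\sum_c\int d^3x\,\psi_c^\dagger\Big(-\frac{\nabla^2}{2m_c}-\mu_c\Big)\psi_c\nonumber\\
&+\frac12\sum_{cd}U_{cd}\int d^3x\,\psi_c^\dagger\psi_d^\dagger\psi_d\psi_c .
\end{align}
The labels run over boson states of mass $m_b$ and fermion states of mass $m_f$, with densities $N_c$. We fix a boson state $i$ and a fermion state $j$, write $b=\psi_i$ and $f=\psi_j$, and call the other states spectators. SUSY has one fermionic spectator and iSUSY has one bosonic spectator.

The $(i,j)$ Goldstino is a pole of the retarded anticommutator function $G(\bm p,\omega)$ of $b^\dagger f$. The symmetry-breaking parameters are
\begin{equation}
\chi=\frac{m_b-m_f}{m_b+m_f},\qquad \delta_c=U_{jc}-U_{ic}\quad(c\ne j).
\end{equation}
We call $\chi=\delta_c=0$ the gSUSY point. There $\int b^\dagger f$ oscillates without decay, since the difference $\Delta\mu=\mu_j-\mu_i$ only shifts its frequency.

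Let $m$ be twice the reduced mass and $U\equiv U_{ij}=4\pi a/m>0$. We define $N=N_i+N_j$ and the exchange energy $\Delta=UN$. The Hartree-Fock energies are $\xi_c(\bm k)=k^2/2m_c-T\ln z_c$, with fugacities $z_c$. The occupations are $n_c$, and $\bar n_c=1\pm n_c$ for bosons and fermions, respectively. With $\int_{\bm k}=\int d^3k/(2\pi)^3$, we set
\begin{align}
w(\bm k)&=n_i(\bm k)+n_j(\bm k+\bm p),\quad \langle\phi\rangle=\frac1N\int_{\bm k}w\phi,\nonumber\\
E(\bm k)&=\xi_j(\bm k+\bm p)-\xi_i(\bm k).
\end{align}

\textit{Existence of the RPA Pole\textemdash}The RPA gives $G=G_0/(1-UG_0)$ with $G_0=\int_{\bm k}w/(\omega-E)$~\cite{Tajima,GS}. For $\chi<0$, $E$ is maximal at $\bm k_*=-m_b\bm p/(m_b-m_f)$. As shown in the End Matter, a real pole exists if and only if
\begin{equation}
4\pi a\int_{\bm k}\frac{w(\bm k)}{|\bm k-\bm k_*|^2}>|\chi| ,
\label{exist}
\end{equation}
and it is then unique. The left side decreases strictly to zero with $p$, so the allowed momenta form a ball. At $\bm p=\bm 0$, with $\lambda_{b,f}=(2\pi/m_{b,f}T)^{1/2}$, the condition is
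\begin{equation}
2a\left[\frac{\mathrm{Li}_{1/2}(z_i)}{\lambda_b}-\frac{\mathrm{Li}_{1/2}(-z_j)}{\lambda_f}\right]>|\chi| .
\label{exist0}
\end{equation}

The condition stated as necessary and sufficient in Ref.~\cite{GS} reads $4\pi aN/\langle k^2\rangle>|\chi|$, whereas Eq.~(\ref{exist0}) reads $4\pi aN\langle k^{-2}\rangle>|\chi|$. By the Cauchy-Schwarz inequality the former is sufficient but not necessary. It overestimates the critical $a$ threefold in a classical gas, and by a diverging factor as $z_i\to1$.

For $\chi>0$ and $U>0$ there is no real pole. In particular, there is none below the continuum, where Ref.~\cite{GS} places anti-Goldstinos. We will see that a narrow Goldstino nevertheless exists for this sign.

\textit{Kinetic Equation\textemdash}We expand in $\eta=a/\lambda$, with $\lambda=(2\pi/mT)^{1/2}$, at fixed fugacities and coupling ratios. All boson fugacities are below one. Then $\Delta=2\eta N\lambda^3T\ll T$. The distance from a Goldstino at rest at the gSUSY point is measured by
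\begin{equation}
\kappa=\max\Big(\frac{|\chi|T}{\Delta},\ \frac{p}{m\lambda\Delta},\ \frac{|\delta_c|}{U}\Big).
\end{equation}
We allow $\kappa$ to be of order one, which covers the whole region~(\ref{exist}).

To leading order we may put $m_b=m_f=m$ and $\bm p=\bm 0$ in $w$ and in the collision kinematics. Mass difference and momentum then enter through
\begin{equation}
h(\bm k)\equiv E-\langle E\rangle=\frac{\chi(k^2-\langle k^2\rangle)+\bm p\cdot\bm k}{m}.
\end{equation}
We project the dynamics onto the operators $\sum_{\bm k}\phi(\bm k)b^\dagger_{\bm k}f_{\bm k+\bm p}$ and keep the leading reactive and dissipative terms (see End Matter). With $\Omega=\langle E\rangle+\Delta$, the result is
\begin{align}
G&=N\big\langle(\omega-\Omega-\mathcal L)^{-1}1\big\rangle,\nonumber\\
\mathcal L\phi&=h\phi-\Delta(\phi-\langle\phi\rangle)-i\hat C\phi .
\label{kin}
\end{align}
Omitting $\hat C$ returns the RPA. The real symmetric operator $\hat C$ is defined by its quadratic form $C[\phi]=\langle\phi^*\hat C\phi\rangle$,
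\begin{align}
C[\phi]=\frac1N\int d\Pi\,\Big\{&\tfrac12W_i\,|U(\phi_1+\phi_2)-2U_{ii}\phi_3|^2\nonumber\\
&+\tfrac12W_j\,U^2|\phi_3-\phi_4|^2\nonumber\\
&+\sum_{c\ne i,j}W_c\,|U_{jc}\phi_1-U_{ic}\phi_3|^2\Big\}.
\label{C}
\end{align}
Here $\phi_n=\phi(\bm k_n)$, $\epsilon_n=k_n^2/2m$, and
\begin{align}
d\Pi={}&\pi\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\nonumber\\
&\times(2\pi)^3\delta(\bm k_1+\bm k_2-\bm k_3-\bm k_4)\prod_{n=1}^4\frac{d^3k_n}{(2\pi)^3},\\
W_c={}&n_{i1}n_{c2}\bar n_{j3}\bar n_{c4}+\bar n_{i1}\bar n_{c2}n_{j3}n_{c4}.
\label{W}
\end{align}
The three terms describe collisions with bosons $i$, fermions $j$ and spectators. In each, the amplitudes for conversion before and after the collision interfere. At the gSUSY point they cancel for constant $\phi$, as conservation of the supercharge requires.

\textit{Goldstino Lifetimes\textemdash}We write $\Gamma$ for minus the imaginary part of a pole, that is, the half-width of the line. Three results follow from Eq.~(\ref{kin}).

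(i) \textit{Absence of stable Goldstinos.} The collision form obeys
\begin{equation}
C[\phi]\ge\gamma\big(\langle|\phi|^2\rangle-|\langle\phi\rangle|^2\big),\quad
\gamma=4\eta^2T\,\frac{z_j(1-z_i)}{(1+z_j)^3},
\label{gap}
\end{equation}
as proved in the End Matter. The continuum therefore lies at least $\gamma$ below the real axis. Every eigenfunction of $\mathcal L$ satisfies $\Gamma\langle|\phi|^2\rangle=C[\phi]$.

If $\Gamma=0$, Eq.~(\ref{gap}) makes $\phi$ constant. Equation~(\ref{C}) then requires all $\delta_c=0$, and Eq.~(\ref{kin}) requires $h=0$. Hence \emph{a Goldstino is undamped if and only if $\bm p=\bm 0$ and the mixture is at the gSUSY point of that flavor}. The first-order frequency shifts from $\chi$ and $\delta_c$ can cancel one another, but the width cannot be tuned to zero in this way.

(ii) \textit{Width of the RPA pole.} Let $\chi<0$ and let Eq.~(\ref{exist}) hold, with the pole at $\mathcal D(\bm p)$. Its eigenfunction is $\phi=1/(\mathcal D-E)$ and its residue is $Z=N\langle\phi\rangle^2/\langle\phi^2\rangle$. To leading order in $\eta$,
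\begin{equation}
\Gamma=\frac{C[\phi]}{\langle\phi^2\rangle}\ \ge\ \gamma\Big(1-\frac ZN\Big).
\label{iso}
\end{equation}
This gives a width to each branch of Ref.~\cite{GS}, for arbitrary $\delta_c$. Toward the edge of the region~(\ref{exist}), it tends to the sum of the boson and fermion half-widths at momentum $\bm k_*$.

(iii) \textit{Width near the gSUSY point.} Let $\eta\to0$ with $\kappa\le\eta^\alpha$ for some fixed $\alpha>0$, and let $\chi$ have either sign or vanish. Then $G$ has a simple pole near $\Omega$, and, with $r_c=U_{jc}/U$,
\begin{align}
\Gamma=\frac1{N^3}\int d\Pi\,\Big\{&\tfrac12W_i\,(2N\delta_i+h_4-h_3)^2\nonumber\\
&+\tfrac12W_j\,(h_3-h_4)^2\nonumber\\
&+\sum_{c\ne i,j}W_c\,[N\delta_c+r_c(h_1-h_3)]^2\Big\}
\label{main}
\end{align}
up to a relative error $O(\kappa+\eta)$. This is our main result. It is a positive definite quadratic form in $(\chi,\bm p,\delta_c)$.

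For $\delta_c=0$, \emph{the overall interaction strength drops out of Eq.~(\ref{main})}. The collision rate grows as $a^2$, but collisions act only on the nonconstant part $h/\Delta$ of $\phi$, whose weight falls as $a^{-2}$. The width is then also even in $\chi$. Thus the Goldstino of $^{41}$K-$^{40}$K, which lies inside the continuum, is to this order as narrow as that of $^{39}$K-$^{40}$K, which lies outside it.

\textit{Closed-Form Results\textemdash}For a classical gas, with $U_{cd}=4\pi a_{cd}/m$, Eq.~(\ref{main}) becomes
\begin{align}
\Gamma={}&\frac{4\sqrt2}{3N^2\lambda^3}\Big(\frac{p^2}{m}+6\chi^2T\Big)\Big(N+\sum_{c\ne i,j}r_c^2N_c\Big)\nonumber\\
&+4\sqrt2\,T\lambda\Big[2N_i(a_{ij}-a_{ii})^2\nonumber\\
&\qquad\qquad+\sum_{c\ne i,j}N_c(a_{jc}-a_{ic})^2\Big].
\label{cl}
\end{align}
As a check, without spectators the $p^2$ term equals $Tp^2/(m\Delta^2\tau)$. Here $1/\tau=\frac23N(4\pi a^2)\bar v$ is the hard-sphere diffusion rate and $\bar v=4(T/\pi m)^{1/2}$. This is the familiar form of spin-wave damping for $\Delta\tau\gg1$~\cite{LL}.

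For orientation, take the $^{39}$K-$^{40}$K parameters of the $(0,\uparrow)$ Goldstino in Ref.~\cite{GS}. Equation~(\ref{cl}) gives about $80\,\mathrm s^{-1}$ from the interaction mismatch and $6\,\mathrm s^{-1}$ from the mass difference, against $\Delta\approx2\times10^3\,\mathrm s^{-1}$. That gas is almost condensed and its mismatch is large, so these figures are only indicative.

Quantum degeneracy separates SUSY from iSUSY. Let $T\to0$ in Eq.~(\ref{main}) at fixed fermion densities and boson fugacities, with $\epsilon_F=(6\pi^2N_j)^{2/3}/2m$. The uncondensed bosons become infinitely dilute, so the spectator drops out for iSUSY:
\begin{equation}
\Gamma_{\rm iSUSY}=4\pi\Big(\frac{p^2}{105\,m}+\frac{\chi^2\epsilon_F}{385}\Big).
\label{iS}
\end{equation}
For SUSY the spectator is a second Fermi sea. With equal spin populations, and with $r$ and $\delta$ referring to that spectator,
\begin{align}
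\Gamma_{\rm SUSY}={}&\Gamma_{\rm iSUSY}+4\pi r^2\Big(\frac{p^2}{105\,m}+\frac{2\chi^2\epsilon_F}{693}\Big)\nonumber\\
&+\frac{9\pi}{140\,\epsilon_F}\Big(N\delta-\frac89\,r\chi\epsilon_F\Big)^2 .
\label{S}
\end{align}
The damping survives at $T=0$ because the Goldstino involves holes deep in the Fermi sea. The $p^2$ terms are the analog of zero-temperature transverse spin diffusion~\cite{Jeon}.

At $\bm p=\bm 0$ with equal couplings, $\Gamma_{\rm SUSY}=7\,\Gamma_{\rm iSUSY}$ at the same $\epsilon_F$. The SUSY line is narrowest at the nonzero mismatch $\delta=8r\chi\epsilon_F/9N$, where the ratio falls to $19/9$ for $r=1$. A small deliberate breaking of the interaction symmetry thus removes most of the extra width.

\textit{Conclusions and Outlook\textemdash}We have replaced the undamped RPA Goldstinos of Ref.~\cite{GS} by resonances of known width. The width vanishes only at zero momentum and exact supersymmetry. Its isotope contribution is independent of the interaction strength, and it distinguishes SUSY from iSUSY by pure numbers in the degenerate limit. In the proposed spectroscopic and impurity probes~\cite{GS,Hiyane}, $\Gamma$ supplies the damping of the Goldstino propagator.

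Equation~(\ref{kin}) rests on the usual weak-coupling truncation of kinetic theory, whose convergence we do not address. Statements (i)--(iii) are proved for that equation. The critical region and the condensed phase, where the infrared expansion changes, remain open.

\onecolumngrid
\section*{End Matter}
\twocolumngrid

\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}
\textit{The RPA Pole\textemdash}Inside the continuum $\mathrm{Im}\,G_0\neq0$, because $w>0$. For $\chi<0$,
\begin{equation}
E=E(\bm k_*)-|\chi||\bm k-\bm k_*|^2/m .
\end{equation}
On $\omega>E(\bm k_*)$, $G_0$ decreases strictly to zero. So $UG_0=1$ has exactly one root if $UG_0>1$ at the edge, and none otherwise. This is Eq.~(\ref{exist}).

The integral in Eq.~(\ref{exist}) is the sum of the convolutions of $k^{-2}$ with $n_i$ and with $n_j$. They are evaluated at $\bm k_*$ and $\bm k_*+\bm p$, both proportional to $\bm p$. A convolution of radially decreasing functions is radially decreasing, which gives the monotonicity in $p$. The identity $\int_{\bm k}n_c/k^2=\pm\mathrm{Li}_{1/2}(\pm z_c)/2\pi\lambda_c$ gives Eq.~(\ref{exist0}). For a Maxwellian, $\langle k^2\rangle\langle k^{-2}\rangle=3$.

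For $\chi>0$, the only frequencies outside the continuum lie below it. There $G_0<0$, so $1-UG_0>1$.

\renewcommand{\theequation}{B\arabic{equation}}\setcounter{equation}{0}
\textit{Derivation of the Kinetic Equation\textemdash}We use Mori's projection~\cite{Mori}. Reference~\cite{Tajima} applied it to the supercharge alone, whereas we retain all
\begin{equation}
A[\phi]=\mathcal V^{-1/2}\sum_{\bm k}\phi(\bm k)\,b_{\bm k}^\dagger f_{\bm k+\bm p},
\end{equation}
where $\mathcal V$ is the volume. Let $(A|B)$ be the thermal average of $\{A^\dagger,B\}$. This product is positive, and $LA=[A,H]$ is Hermitian with respect to it. The canonical relations give $(A[\phi']|A[\phi])=N\langle\phi'^*\phi\rangle$, and $G=(A[1]|(\omega-L)^{-1}A[1])$.

If $\mathcal P$ projects onto the $A[\phi]$ and $\mathcal Q=1-\mathcal P$, the projected resolvent is exactly the inverse of
\begin{equation}
\omega-\mathcal PL\mathcal P-\mathcal PL\mathcal Q\,(\omega-\mathcal QL\mathcal Q)^{-1}\mathcal QL\mathcal P .
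\label{mori}
\end{equation}
The quadratic part of $H$ multiplies $\phi$ by the free energy difference, so it maps the range of $\mathcal P$ into itself. The interaction $V$ gives
\begin{equation}
[A[\phi],V]=\mathcal V^{-3/2}\sum_{c}\sum_{1234}(U_{jc}\phi_1-U_{ic}\phi_3)\,b_1^\dagger\psi_{c2}^\dagger\psi_{c4}f_{3'},
\label{comm}
\end{equation}
with $\bm k_1+\bm k_2=\bm k_3+\bm k_4$ and $\bm k_{3'}=\bm k_3+\bm p$.

To first order, $\mathcal P$ keeps the single Wick contractions of Eq.~(\ref{comm}). There are three kinds. Their contributions to the new amplitude are
\begin{align}
\psi_{c2}^\dagger\psi_{c4}:&\quad\textstyle\sum_c(U_{jc}-U_{ic})N_c\,\phi,\nonumber\\
b_1^\dagger b_4:&\quad U\textstyle\int_{\bm k}n_i(\bm k)\phi-U_{ii}N_i\,\phi,\nonumber\\
f_2^\dagger f_{3'}:&\quad U\textstyle\int_{\bm k}n_j(\bm k+\bm p)\phi-U_{jj}N_j\,\phi .
\end{align}
The terms proportional to $\phi$ add up to the difference of the Hartree-Fock shifts. Hence $\mathcal PL\mathcal P$ acts as $\phi\mapsto E\phi+\Delta\langle\phi\rangle$, which is the RPA.

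The remainder $F=\mathcal Q[A[\phi],V]$ is already of first order in the couplings. To second order, the last term of Eq.~(\ref{mori}) can therefore be evaluated in the ideal gas, with Liouvillian $L_0$. There $F$ is the Wick-ordered form of Eq.~(\ref{comm}), and only full contractions contribute. The anti-Hermitian part is determined by
\begin{equation}
NC[\phi]=\pi\,(F|\delta(\omega-L_0)F).
\end{equation}

The monomial in Eq.~(\ref{comm}) has squared norm $W_c$ and frequency $\epsilon_3+\epsilon_4-\epsilon_1-\epsilon_2-\Delta\mu+O(\Delta)$. Near the pole $\omega+\Delta\mu=O(\Delta)\ll T$, so the delta function reduces to the one in $d\Pi$. The three cases are as follows.

For a spectator, the monomials are orthogonal, which gives the last term of Eq.~(\ref{C}). For $c=i$, the monomial is symmetric under $1\leftrightarrow2$. Adding the exchanged coefficient gives $U(\phi_1+\phi_2)-2U_{ii}\phi_3$, with a factor $\frac12$ against double counting. For $c=j$, it is antisymmetric in the two annihilated fermions. Subtracting the exchanged coefficient gives $-U(\phi_3-\phi_4)$, again with a factor $\frac12$, and $U_{jj}$ cancels. This proves Eq.~(\ref{C}).

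The Hermitian second-order terms renormalize the couplings into scattering lengths. What remains of them shifts the real part of the pole by $O(\eta^2T)$ and changes $\Gamma$ only at relative order $\eta$.

Higher orders cannot produce a width of order $\kappa^0$ or $\kappa^1$. To see this, apply Eq.~(\ref{mori}) with $\mathcal P$ projecting onto $A[1]$ alone. Its last term is then exactly quadratic in $(L+\Delta\mu)A[1]$, which is linear in $\chi$, $\bm p$ and $\delta_c$.

\renewcommand{\theequation}{C\arabic{equation}}\setcounter{equation}{0}
\textit{The Collision Operator\textemdash}Using $n_c=z_ce^{-\epsilon/T}\bar n_c$ and energy conservation,
\begin{align}
w&=(z_i+z_j)\,e^{-\epsilon/T}\,\bar n_i\bar n_j,\nonumber\\
W_c&=(z_i+z_j)z_c\,e^{-(\epsilon_3+\epsilon_4)/T}\,\bar n_{i1}\bar n_{c2}\bar n_{j3}\bar n_{c4}.
\label{fac}
\end{align}
Here $1\le\bar n_c\le(1-z_c)^{-1}$ for bosons and $(1+z_c)^{-1}\le\bar n_c\le1$ for fermions. Setting $\bm k_{1,2}=\bm x\pm\bm q'$ and $\bm k_{3,4}=\bm x\pm\bm q$, we have $q'=q$ and
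\begin{equation}
d\Pi=\frac{mq}{4\pi}\,\frac{8\,d^3x\,d^3q}{(2\pi)^6}\,\frac{d\hat{\bm q}'}{4\pi}.
\label{meas}
\end{equation}

To prove Eq.~(\ref{gap}), keep only the $W_j$ term of Eq.~(\ref{C}). It is unchanged when a constant is added to $\phi$, so we may assume $\langle\phi\rangle_M=0$, where $M$ denotes a Maxwell average. Equations~(\ref{fac}) and (\ref{meas}) give
\begin{align}
NC[\phi]&\ge\frac{(z_i+z_j)z_j}{(1+z_j)^3}\,\frac{mU^2}{8\pi\lambda^6}\,J,\nonumber\\
J&=\tfrac12\big\langle\!\big\langle|\bm k-\bm k'|\,|\phi-\phi'|^2\big\rangle\!\big\rangle_M .
\end{align}

Expand the square in $J$. In the diagonal part, the average of $|\bm k-\bm k'|$ over $\bm k'$ is even and convex in $\bm k$. It is therefore at least its value $4/\lambda$ at $\bm k=\bm 0$. In the cross term, insert $|\bm k|=\pi^{-2}\int d^3y\,(1-\cos\bm k\cdot\bm y)/y^4$. Since $\langle\phi\rangle_M=0$, that term equals
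\begin{equation}
\frac1{\pi^2}\int\frac{d^3y}{y^4}\,\big|\langle\phi\,e^{i\bm k\cdot\bm y}\rangle_M\big|^2\ge0 .
\end{equation}
Thus $J\ge(4/\lambda)\langle|\phi|^2\rangle_M$. On the other hand,
\begin{equation}
N\big(\langle|\phi|^2\rangle-|\langle\phi\rangle|^2\big)\le\int_{\bm k}w|\phi|^2\le\frac{z_i+z_j}{(1-z_i)\lambda^3}\langle|\phi|^2\rangle_M .
\end{equation}
Dividing, and using $mU^2/2\pi\lambda^4=4\eta^2T$, gives Eq.~(\ref{gap}).

Expanding all the squares in Eq.~(\ref{C}) gives $\hat C=\nu(\bm k)-K$. On shell,
\begin{align}
W_c&=w_1\,(n_{c2}\bar n_{j3}\bar n_{c4}+\bar n_{c2}n_{j3}n_{c4})\nonumber\\
&=w_3\,(\bar n_{i1}\bar n_{c2}n_{c4}-n_{i1}n_{c2}\bar n_{c4}).
\end{align}
The brackets are the golden-rule factors for a fermion $j$ and a boson $i$, so $\nu$ is the sum of their half-widths. It is at most of order $\eta^2T(1+\lambda k)$.

By Eq.~(\ref{fac}), the kernel of $K$ is dominated by a multiple of the integral kernels of the linearized hard-sphere Boltzmann operator. These are compact on the Maxwell-weighted $L^2$ space~\cite{Grad}. Also, $\hat C$ preserves polynomial boundedness, since no momentum in a collision exceeds $(k_1^2+k_2^2)^{1/2}$.

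For $\chi<0$, $\hat C$ is therefore relatively bounded with respect to the self-adjoint RPA operator, and smaller by a factor $\eta$. First-order perturbation theory for its isolated eigenvalue gives Eq.~(\ref{iso}). The residue is $1/(U^2\int_{\bm k}w\phi^2)$, which equals the stated $Z$ because $U\int_{\bm k}w\phi=1$.

At the edge of the region~(\ref{exist}), $\langle\phi^2\rangle$ diverges and the normalized $\phi$ concentrates at $\bm k_*$, tending weakly to zero. By compactness $K$ does not contribute, so Eq.~(\ref{iso}) tends to $\nu(\bm k_*)$. This limit is taken after $\eta\to0$.

\renewcommand{\theequation}{D\arabic{equation}}\setcounter{equation}{0}
\textit{The Pole near the gSUSY Point\textemdash}Use units $\Delta=1$ and put $u=\omega-\Omega$. Let $P_\perp\phi=\phi-\langle\phi\rangle$, and define
\begin{equation}
s=h-iP_\perp\hat C1,\qquad S=P_\perp(h-i\hat C)P_\perp .
\end{equation}
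Eliminating the nonconstant functions from Eq.~(\ref{kin}) gives
\begin{equation}
N/G=u+iC[1]-\big\langle s\,(1+u-S)^{-1}s\big\rangle .
\label{schur}
\end{equation}
The operator $S$ is a bounded perturbation of multiplication by $h-i\nu$, restricted to $\langle\phi\rangle=0$. By Eq.~(\ref{gap}), the resolvent in Eq.~(\ref{schur}) is analytic for $\mathrm{Im}\,u>-\gamma$, with norm at most $1/(\gamma+\mathrm{Im}\,u)$. Hence $G$ has only poles in that half-plane. In these units $\gamma$ is of order $\eta$.

On polynomially bounded functions, $h=O(\kappa)$ and $\hat C=O(\eta)$. The amplitudes in Eq.~(\ref{C}) for $\phi=1$ are $2\delta_i$, $0$ and $\delta_c$, so $\hat C1=O(\kappa\eta)$ and $C[1]=O(\kappa^2\eta)$. It follows that $\|S^ns\|=O[\kappa(\kappa+\eta)^n]$ for each fixed $n$.

For $|u|\le\frac12$ and $\mathrm{Im}\,u\ge-\gamma/2$, the finite geometric expansion gives
\begin{equation}
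\big\langle s\,(1+u-S)^{-1}s\big\rangle=\sum_{n<\ell}\frac{M_n}{(1+u)^{n+1}}+R,
\end{equation}
where $M_n=\langle s\,S^ns\rangle$ and $R=O[\kappa^2(\kappa+\eta)^\ell/\eta]$. Since $\kappa\le\eta^\alpha$, we can fix $\ell\ge2$ so that $R=O(\kappa^2\eta^2)$.

Without $R$, the equation $N/G=0$ is a contraction on $|u|\le\frac12$, with a unique root $u_0=O(\kappa^2)$. Every imaginary term in $M_n$ contains a factor $\hat C$, and so
\begin{align}
\mathrm{Im}\,M_0&=-2\langle h\,\hat C1\rangle,\nonumber\\
\mathrm{Im}\,M_1&=-C[h]+O[\kappa^2\eta(\kappa+\eta)],\nonumber\\
\mathrm{Im}\,M_n&=O[\kappa^2\eta(\kappa+\eta)]\quad(n\ge2).
\end{align}
Adding the term $C[1]$ completes the square:
\begin{equation}
-\mathrm{Im}\,u_0=C[1+h]+O[\kappa^2\eta(\kappa+\eta)] .
\end{equation}
This is much smaller than $\gamma$. Rouch\'e's theorem, applied on a circle about $u_0$ whose radius is a large multiple of $\kappa^2\eta^2$, shows that Eq.~(\ref{schur}) has exactly one zero inside it.

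Restoring units, we insert $\phi=1+h/\Delta$ into Eq.~(\ref{C}) and use $h_1+h_2=h_3+h_4$. Dropping the products $\delta_ch/\Delta$ in the amplitudes, which are of relative order $\kappa$, gives Eq.~(\ref{main}).

The $W_j$ term of Eq.~(\ref{main}) vanishes only if $\chi=0$ and $\bm p=\bm 0$. The other terms then vanish only if all $\delta_c=0$. The form is therefore positive definite and bounded below by a multiple of $\kappa^2\eta\Delta$, so the relative error is $O(\kappa+\eta)$.

\renewcommand{\theequation}{E\arabic{equation}}\setcounter{equation}{0}
\textit{The Collision Integrals\textemdash}In the variables of Eq.~(\ref{meas}),
\begin{align}
h_1-h_3&=(2\chi\bm x+\bm p)\cdot(\bm q'-\bm q)/m,\nonumber\\
h_3-h_4&=2(2\chi\bm x+\bm p)\cdot\bm q/m .
\end{align}
An overbar will denote the normalized average with weight $W_c\,d\Pi$.

In the classical limit,
\begin{equation}
\int d\Pi\,W_c=\frac{mNN_c}{\sqrt2\,\pi\lambda},\quad \overline{4x^2}=6mT,\quad \overline{q^2}=2mT .
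\end{equation}
The directions of $\bm q$ and $\bm q'$ are independent and isotropic. Terms linear in $h$ therefore vanish, and
\begin{equation}
\overline{(h_1-h_3)^2}=\tfrac12\overline{(h_3-h_4)^2}=\frac{4Tp^2}{3m}+8\chi^2T^2 .
\end{equation}
Substitution in Eq.~(\ref{main}) gives Eq.~(\ref{cl}).

At $T=0$, $W_c$ vanishes for bosons. For fermions it is the indicator of $k_3,k_4<k_F<k_2$. Take $k_F=1$, and put $y=2\bm x\cdot\bm q$, $y'=-2\bm x\cdot\bm q'$ and $B=1-x^2-q^2$. The allowed region is $|y|<B<y'<2xq$, and
\begin{gather}
k_1^2-k_3^2=-y-y',\qquad k_3^2-k_4^2=2y,\nonumber\\
d\Pi=\frac{m}{32\pi^5}\,q\,dx\,dq\,dy\,dy' .
\end{gather}

Now let $v^2=2-(x+q)^2$ and $t=x-q$, so that $|t|<v<1$. Then $B=(v^2-t^2)/2$ and $2xq-B=1-v^2$. After symmetrizing in $x$ and $q$,
\begin{align}
q\,dx\,dq&\to\tfrac14\,v\,dv\,dt,\nonumber\\
q^3dx\,dq&\to\tfrac1{16}(2-v^2+3t^2)\,v\,dv\,dt .
\end{align}
All integrands are polynomials, and one finds
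\begin{gather}
\int d\Pi\,W_j=\frac{m}{32\pi^5}\cdot\frac{2}{105},\qquad \overline{y}=\overline{yy'}=0,\nonumber\\
\overline{y'}=\tfrac49,\quad \overline{y'^2}=\tfrac29,\quad \overline{y^2}=\tfrac2{99},\quad \overline{q^2}=\tfrac49 .
\end{gather}
With $N=k_F^3/6\pi^2$, this gives $N^{-3}\int d\Pi\,W_j=9\pi/140\epsilon_F$, together with
\begin{align}
\tfrac12\overline{(h_3-h_4)^2}&=\tfrac{16}{99}\chi^2\epsilon_F^2+\tfrac{16}{27}\epsilon_Fp^2/m,\nonumber\\
\overline{h_1-h_3}&=-\tfrac89\chi\epsilon_F,\nonumber\\
\overline{(h_1-h_3)^2}&=\tfrac{32}{33}\chi^2\epsilon_F^2+\tfrac{16}{27}\epsilon_Fp^2/m .
\end{align}
The first line gives Eq.~(\ref{iS}). The other two give the spectator term, and completing the square in $\delta$ yields Eq.~(\ref{S}).

\end{document}
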